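# Plasma sheaths at a curved wall by the contraction principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki and Takayama proved that, under the Bohm criterion and a supersonic outflow condition, the Euler–Poisson equations in a domain bounded by a graph have an exponentially stable stationary solution. They obtain it indirectly, from global solutions by way of time-periodic ones. We give a short direct proof. The linear operator with frozen velocity is strictly positive for a suitable Sobolev inner product. Existence, uniqueness and stability follow from this inequality and Banach's fixed point theorem.

## 1. Introduction

Let $K,c>0$, let $M\in\bigcap_jH^j(\mathbb R^2)$, and let $\Omega=\{x_1>M(x_2,x_3)\}$. The outer unit normal $n$ has $n_1=-(1+|\nabla M|^2)^{-1/2}$. We study

$$
\begin{gathered}
\rho_t+\operatorname{div}(\rho u)=0,\qquad u_t+u\cdot\nabla u+K\nabla\log\rho=\nabla\phi,\qquad \Delta\phi=\rho-e^{-\phi}\quad\text{in }\Omega,\\
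\phi=\phi_b\ \text{ on }\partial\Omega,\qquad(\rho,u,\phi)\to(1,-ce_1,0)\ \text{ as }x_1\to\infty,
\end{gathered}\tag{1}
$$

where $\phi_b$ is a constant. We assume the Bohm criterion and the supersonic outflow condition:

$$
c>\sqrt{K+1},\qquad \inf_{\partial\Omega}c|n_1|>\sqrt K.\tag{2}
$$

No other restriction is placed on the size of $M$.

For small $\phi_b$, let $(\tilde\rho,\tilde u,\tilde\phi)(z)$ be the monotone stationary solution on the half-line $z>0$, recalled in Section 2. Put

$$
(\bar\rho,\bar u,\bar\phi)(x)=(\tilde\rho,\tilde ue_1,\tilde\phi)(z),\qquad z=x_1-M(x_2,x_3).
$$

Let $X_j=H^j_\beta(\Omega)$ be the space of scalar or vector functions with norm

$$
\|f\|_j^2=\sum_{|\nu|\le j}\int_\Omega e^{\beta x_1}|\partial^\nu f|^2\,dx .
$$

We take any $\beta\in(0,2)$ for which

$$
c_\beta:=\frac{K+(1-\beta^2/4)^{-1}}{\sqrt{K+1}}<c,\qquad\text{and set}\qquad \mu:=\frac\beta2(c-c_\beta).\tag{3}
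$$

By (2), every sufficiently small $\beta>0$ qualifies.

**Theorem.** *Assume (2) and (3). Let $m\ge3$ be an integer and let $0<\gamma<\mu$. There are $\delta,\varepsilon_0,C>0$ such that the following hold whenever $|\phi_b|\le\delta$.*

*(i) Problem (1) has a stationary solution with*

$$
\|(\rho^s-\bar\rho,u^s-\bar u)\|_m+\|\phi^s-\bar\phi\|_{m+2}\le C|\phi_b|.
$$

*It is the only stationary solution with $\|(\rho-\bar\rho,u-\bar u)\|_m\le\varepsilon_0$ and $\phi-\bar\phi\in X_2$.*

*(ii) If $\|(\rho_0-\rho^s,u_0-u^s)\|_m\le\delta$, then (1) has a unique global solution with initial data $(\rho_0,u_0)$ in the class*

$$
(\rho-\rho^s,u-u^s)\in C([0,\infty);X_m)\cap C^1([0,\infty);X_{m-1}),\qquad \phi-\phi^s\in C([0,\infty);X_{m+2}).
$$

*It satisfies*

$$
\|(\rho-\rho^s,u-u^s)(t)\|_{m-1}+\|(\phi-\phi^s)(t)\|_{m+1}\le Ce^{-\gamma t}\|(\rho_0-\rho^s,u_0-u^s)\|_{m-1}.
$$

*In particular, $\sup_\Omega|(\rho-\rho^s,u-u^s,\phi-\phi^s)(t)|\le Ce^{-\gamma t}$.*

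*The solutions in (i) and (ii) satisfy $\inf_\Omega\rho>0$ and $\inf_{\partial\Omega}u\cdot n>\sqrt K$.*

### Earlier work

For a flat wall, Suzuki [S] constructed the stationary solution and proved its stability under a condition slightly stronger than Bohm's. Nishibata, Ohnawa and Suzuki [NOS] proved stability under the Bohm criterion itself. Nonisentropic flows at a flat wall are treated in [DYZ, YYZ].

For a curved wall, the result is due to Suzuki and Takayama [ST, Theorems 2.2 and 2.3], and theirs is the only proof I know. They combine local well-posedness, maximum principle bounds and nonlinear a priori estimates to obtain global solutions. They then prove that time-periodic solutions are unique, and that time translates of a global solution converge to a periodic one of any prescribed period. Comparing dyadic periods shows that this limit is stationary.

The Theorem contains both of their theorems, with $u_+=-c$. Their upper bound on $\beta$ can be imposed because all small $\beta$ are allowed here. Their uniqueness class has radius $O(|\phi_b|^{1/2})$, so it lies inside ours when $\delta$ is small. They also outline a separate result with algebraic weights for nearly flat walls [ST, Theorem 2.4], which is not considered here.

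### What is new

The main contribution is the proof. It is reported in [ST, Section 1] that iteration and contraction do not work for the stationary problem when its hyperbolic and elliptic parts are decoupled. Two changes make the contraction principle apply.

1. The linear part of the electric force is not small, so we keep it inside the operator that we invert.
2. We put all orders of differentiation into one inner product, in which that operator is strictly positive (Lemma 1).

One iteration then solves both the stationary problem and the evolution problem, the latter on all of $[0,\infty)$ at once. We need no nonlinear local theory, continuation of solutions, maximum principle, periodic solutions or interpolation. As by-products, the bound in (i) improves from $|\phi_b|^{1/2}$ to $|\phi_b|$, and the ranges of $\beta$ and $\gamma$ are explicit.

Several ideas are borrowed. The cancellation (10) is the linear core of the basic energy estimate in [ST, Section 4.2], which builds on the weighted energy method of [S, NOS]. Solving first-order systems through positivity goes back to Friedrichs [F2]. Bounding an iteration in a high norm and contracting it in a lower one is the classical device of [K, Ma].

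## 2. Preliminaries

Throughout, $b=\beta/2$, and **$k$ denotes either $m-1$ or $m$**. Constants $C$ depend only on $K,c,M,m,\beta,\gamma$.

### Results quoted

We use four standard linear facts.

**(A) Elliptic regularity.** If $\chi\in H_0^1(\Omega)$ and $\Delta\chi\in H^j(\Omega)$, then $\|\chi\|_{H^{j+2}}\le C_j(\|\Delta\chi\|_{H^j}+\|\chi\|_{H^1})$. This is the local estimate of [E, §6.3], summed over a uniform cover. All derivatives of $M$ are bounded, so the local constants are uniform.

**(B) Extension** [St, Ch. VI, §3]. There is a linear extension operator $E$ that is bounded from $W^{j,p}(\Omega)$ to $W^{j,p}(\mathbb R^3)$ for all $j\ge0$ and $1\le p\le\infty$.

**(C) Linear symmetric hyperbolic systems on $\mathbb R^3$** [K, Theorem I]. Call a function of $t\in[0,T]$ *regular* if it is bounded in $H^m(\mathbb R^3)$ and continuous in $H^{m-1}(\mathbb R^3)$. Let $f$ be regular. Let $A_1,A_2,A_3$ be symmetric matrices, each the sum of a regular function and a time-independent function in $W^{m,\infty}$. Then for $Z(0)\in H^m$ the system $Z_t+\sum A_i\partial_iZ=f$ has a unique solution in $C([0,T];H^m)\cap C^1([0,T];H^{m-1})$. With $C_T$ independent of the data,

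$$
\|Z(t)\|_{H^m}\le C_T\Big(\|Z(0)\|_{H^m}+\int_0^t\|f(s)\|_{H^m}\,ds\Big).
$$

**(D) Friedrichs' lemma** [F1]. Let $\Lambda_\tau$ be a standard mollifier on $\mathbb R^3$, let $a\in W^{1,\infty}$, and let $Z\in L^2$. Then $\|[a\cdot\nabla,\Lambda_\tau]Z\|_{L^2}$ is at most $C\|\nabla a\|_{L^\infty}\|Z\|_{L^2}$ and tends to $0$ as $\tau\to0$.

### Products

The norm $\|f\|_j$ is equivalent to $\|e^{bx_1}f\|_{H^j}$. Also $X_j\subset H^j$, because $x_1$ is bounded below on $\Omega$. The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give $|f(x)|\le Ce^{-bx_1}\|f\|_2$ and

$$
\|fg\|_0\le C\|f\|_i\|g\|_j\qquad(i,j\ge0,\ i+j\ge2).\tag{4}
$$

By Leibniz' rule, $\|fg\|_k\le C\|f\|_k\|g\|_k$. Thus $X_{m-1}$ and $X_m$ are Banach algebras.

### The operator $G$

Let $Gf$ solve $(\Delta-1)Gf=f$ with zero boundary values. For $\chi=e^{bx_1}Gf$ this reads

$$
-\Delta\chi+2b\,\partial_1\chi+(1-b^2)\chi=-e^{bx_1}f .
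$$

The associated quadratic form on $H_0^1$ is $\int|\nabla\chi|^2+(1-b^2)\chi^2$. So the Lax–Milgram lemma defines $G$, and together with (A) it gives

$$
\|Gf\|_0\le(1-b^2)^{-1}\|f\|_0,\qquad\|Gf\|_{j+2}\le C\|f\|_j\quad(0\le j\le m).\tag{5}
$$

### The planar profile

We recall the construction from [S]. On the half-line, the stationary fluid equations integrate to

$$
\tilde\rho\tilde u=-c,\qquad \tilde\phi=\tfrac{c^2}2(\tilde\rho^{-2}-1)+K\log\tilde\rho .
$$

Near $\tilde\rho=1$ the second relation has a smooth inverse $\tilde\rho=\varrho(\tilde\phi)$. It satisfies $\varrho(s)-e^{-s}=\alpha^2s+O(s^2)$, where $\alpha=(1-(c^2-K)^{-1})^{1/2}>0$. Hence

$$
\int_0^s(\varrho(y)-e^{-y})\,dy=\tfrac12s^2\omega(s)^2
$$

with $\omega$ smooth near $0$ and $\omega(0)=\alpha$. The profile is the solution of $\tilde\phi'=-\omega(\tilde\phi)\tilde\phi$ with $\tilde\phi(0)=\phi_b$. For small $\phi_b$ we first get $|\tilde\phi|\le|\phi_b|e^{-\alpha z/2}$. Therefore $\int_0^\infty|\omega(\tilde\phi)-\alpha|\,dz\le C$, and the equation yields

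$$
|\partial_z^j(\tilde\rho-1,\tilde u+c,\tilde\phi)|\le C_j|\phi_b|e^{-\alpha z}\qquad(j\ge0).\tag{6}
$$

By (2) and (3), $K+(1-b^2)^{-1}<c^2$. This says exactly that $b<\alpha$.

## 3. The key inequality

Our unknown is $U=(r,w)=(\log(\rho/\bar\rho),\,u-\bar u)$. For $V\in X_m$ with velocity component $v$, define

$$
L_VU=(\bar u+v)\cdot\nabla U+NU,\qquad NU=\big(\operatorname{div}w,\ \nabla(Kr-Gr)\big).
$$

The operator $L_V$ is bounded from $X_m$ to $X_{m-1}$. In Section 5 we write (1) as $U_t+L_UU=F(U)$ with $F$ small.

Define the pointwise bilinear forms

$$
\begin{aligned}
q_0(U,\hat U)&=(K+1)r\hat r+w\cdot\hat w+K\nabla r\cdot\nabla\hat r+\operatorname{div}w\,\operatorname{div}\hat w,\\
q_j(U,\hat U)&=\sum_{|\nu|=j}\big(K\,\partial^\nu r\,\partial^\nu\hat r+\partial^\nu w\cdot\partial^\nu\hat w\big)\qquad(1\le j\le m),
\end{aligned}
$$

and let $Q_j=\int_\Omega e^{\beta x_1}q_j\,dx$. For $0<\theta\le1$ put

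$$
\langle U,\hat U\rangle_k=\sum_{j=0}^k\theta^{2j}Q_j(U,\hat U),\qquad|U|_k^2=\langle U,U\rangle_k .
$$

The norm $|\cdot|_k$ is equivalent to $\|\cdot\|_k$. With $C$ independent of $\theta$,

$$
\|U\|_j\le C\theta^{-j}|U|_k\qquad(0\le j\le k).\tag{7}
$$

Let $B=\{V\in X_m:|V|_m\le\varepsilon\}$ and $\lambda=(\gamma+\mu)/2$.

**Lemma 1.** *There is $\theta$ such that, for all sufficiently small $\varepsilon$, all $|\phi_b|\le\varepsilon$ and all $V\in B$,*

$$
\langle L_VU,U\rangle_k\ge\lambda|U|_k^2\qquad\text{for every }U\in X_{k+1}.\tag{8}
$$

*Proof.* In this proof the constants $C$ do not depend on $\theta$. Write $a=\bar u+v$, $\psi=Gr$, $d=\operatorname{div}w$ and $q_j=q_j(U,U)$. Let $\eta=|\phi_b|+\|V\|_m$, so that $|a+ce_1|\le C\eta$ and $\eta\le C\theta^{-m}\varepsilon$. Fix $0\le j\le k$.

*The transport term.* By Leibniz' rule,

$$
q_j(a\cdot\nabla U,U)=\operatorname{div}(\tfrac12q_ja)+R_j,
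$$

where $R_j$ is a linear combination of products $\partial^\nu a\,\partial^{\nu'}U\,\partial^{\nu''}U$ with $1\le|\nu|\le k$, $|\nu|+|\nu'|\le k+1$ and $|\nu''|\le k$. Use (6) for $\partial^\nu\bar u$. For $\partial^\nu v$ use (4), which applies because $(m-|\nu|)+(k-|\nu'|)\ge m-1\ge2$. This gives

$$
\int_\Omega e^{\beta x_1}|R_j|\le C\eta\|U\|_k^2.\tag{9}
$$

*The term $NU$.* Let $J_0=(Kr-\psi)w+Kd\,\nabla r$. Since $\Delta\psi=\psi+r$,

$$
\begin{aligned}
q_0(NU,U)&=(K+1)rd+w\cdot\nabla(Kr-\psi)+K\nabla d\cdot\nabla r+d\,(K\Delta r-\Delta\psi)\\
&=\operatorname{div}J_0+d\,(r+\psi-\Delta\psi)=\operatorname{div}J_0 .
\end{aligned}\tag{10}
$$

For $j\ge1$ we have $q_j(NU,U)=\operatorname{div}J_j-S_j$, where

$$
J_j=K\sum_{|\nu|=j}\partial^\nu r\,\partial^\nu w,\qquad S_j=\sum_{|\nu|=j}\nabla\partial^\nu\psi\cdot\partial^\nu w .
$$

Set $S_0=0$. For $j\ge1$, (5) and (7) give

$$
\int_\Omega e^{\beta x_1}|S_j|\le C\|r\|_{j-1}\|w\|_j\le C\theta^{1-2j}|U|_k^2.\tag{11}
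$$

*Integration.* The field $e^{\beta x_1}(\frac12q_ja+J_j)$ lies in $W^{1,1}(\Omega)$. By the divergence theorem,

$$
\begin{aligned}
Q_j(L_VU,U)={}&\int_{\partial\Omega}e^{\beta x_1}(\tfrac12q_ja+J_j)\cdot n-\beta\int_\Omega e^{\beta x_1}(\tfrac12q_ja+J_j)\cdot e_1\\
&+\int_\Omega e^{\beta x_1}(R_j-S_j).
\end{aligned}\tag{12}
$$

On $\partial\Omega$ we have $\psi=0$, so $|J_j|\le\frac12\sqrt K\,q_j$ there for every $j$. By (2), $a\cdot n\ge c|n_1|-C\eta>\sqrt K$ when $\eta$ is small. Hence the boundary integral is nonnegative.

In the interior, (5) and the definition of $c_\beta$ give

$$
\|Kr-\psi\|_0\|w\|_0\le c_\beta\sqrt{K+1}\,\|r\|_0\|w\|_0\le\tfrac12c_\beta\big((K+1)\|r\|_0^2+\|w\|_0^2\big).
$$

Moreover $K|d||\nabla r|\le\frac12\sqrt K(K|\nabla r|^2+d^2)$, and $|J_j|\le\frac12\sqrt K\,q_j$ for $j\ge1$. Since $\sqrt K<c_\beta$, we obtain $\int_\Omega e^{\beta x_1}|J_j|\le\frac12c_\beta Q_j(U,U)$ for every $j$. The second term of (12), including its sign, is therefore at least $(\mu-C\eta)Q_j(U,U)$.

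Multiply (12) by $\theta^{2j}$ and sum over $j$. By (7), (9) and (11),

$$
\langle L_VU,U\rangle_k\ge(\mu-C\theta-C\theta^{-3m}\varepsilon)\,|U|_k^2 .
$$

Since $\lambda<\mu$, it suffices to choose first $\theta$ and then $\varepsilon$ small. ∎

From now on $\theta$ is fixed, $\varepsilon$ is small and $|\phi_b|\le\varepsilon$. Constants do not depend on $\varepsilon$.

## 4. The linear problems

Let $\mathcal C=C([0,\infty);X_m)\cap C^1([0,\infty);X_{m-1})$. Let $\mathcal Y$ be the set of functions on $[0,\infty)$ that are bounded in $X_m$ and continuous in $X_{m-1}$.

**Lemma 2.** *(a) Let $V,f\in\mathcal Y$ with $V(t)\in B$ for all $t$, and let $U_0\in X_m$. The problem $U_t+L_VU=f$, $U(0)=U_0$ has a unique solution $U\in\mathcal C$, and*

$$
|U(t)|_k\le e^{-\lambda t}|U(0)|_k+\int_0^te^{-\lambda(t-s)}|f(s)|_k\,ds.\tag{13}
$$

*For $k=m-1$, (13) holds for every $U\in\mathcal C$, with $f:=U_t+L_VU$.*

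*(b) Let $V\in B$ and $f\in X_m$. The equation $L_VU=f$ has a unique solution $U\in X_m$, and $|U|_m\le\lambda^{-1}|f|_m$.*

*Proof.* (a) If $U$ is $C^1$ in $X_k$ and takes values in $X_{k+1}$, then (8) gives

$$
\tfrac12\tfrac d{dt}|U|_k^2+\lambda|U|_k^2\le|U_t+L_VU|_k\,|U|_k,
$$

and (13) follows. This proves the claim for $k=m-1$, and hence uniqueness.

For existence, let $a=\bar u+v$ and $Z=e^{bx_1}U$. The equation becomes $Z_t+\mathcal AZ+\mathcal A_0Z=e^{bx_1}f$, where

$$
\begin{aligned}
\mathcal A(r,w)&=a\cdot\nabla(r,w)+(\operatorname{div}w,K\nabla r),\\
\mathcal A_0(r,w)&=-ba_1(r,w)-b(w_1,Kre_1)-\big(0,e^{bx_1}\nabla G(e^{-bx_1}r)\big).
\end{aligned}
$$

The operator $\mathcal A_0(t)$ is uniformly bounded on $H^m(\Omega)$, and it is continuous in $t$ as an operator on $H^{m-1}(\Omega)$. Extend $\mathcal A$ to $\mathbb R^3$ by replacing $a$ with $Ea$, still written $a$. Its coefficient matrices are symmetric in the variables $(\sqrt Kr,w)$, so (C) applies. On $\mathbb R^3$ consider

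$$
Z_t+\mathcal AZ=E\big(e^{bx_1}f-\mathcal A_0(Z|_\Omega)\big),\qquad Z(0)=E(e^{bx_1}U_0).\tag{14}
$$

Solve (14) by iteration, inserting the previous iterate on the right. By (C), the $i$-th difference of iterates is $O((C_T'T)^i/i!)$ in $C([0,T];H^m)$, for every $T$. The limit solves (14), and $U=e^{-bx_1}Z|_\Omega\in\mathcal C$ is the required solution.

To prove (13) for $k=m$, we mollify. For $|\nu|\le m$,

$$
\partial^\nu[a\cdot\nabla,\Lambda_\tau]Z=[a\cdot\nabla,\Lambda_\tau]\partial^\nu Z+\big[[\partial^\nu,a\cdot\nabla],\Lambda_\tau\big]Z .
$$

As $\tau\to0$, both terms tend to $0$ in $L^2$ for each $t$, and they are bounded uniformly on $[0,T]$. For the first term this is (D). For the second it holds because $[\partial^\nu,a\cdot\nabla]:H^m\to L^2$ is bounded, by the unweighted form of (4).

Now let $U^\tau=e^{-bx_1}(\Lambda_\tau Z)|_\Omega\in C^1([0,T];X_{m+1})$. Then $U^\tau\to U$ in $C([0,T];X_m)$. By (14) and dominated convergence, $U^\tau_t+L_VU^\tau\to f$ in $L^1(0,T;X_m)$. Apply (13) to $U^\tau$ and pass to the limit.

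(b) Uniqueness follows from (8) with $k=m-1$. For existence, let $Y\in\mathcal C$ solve $Y_t+L_VY=0$ with $Y(0)=f$. By (13), $|Y(t)|_m\le e^{-\lambda t}|f|_m$. Hence $U=\int_0^\infty Y\,dt$ satisfies $|U|_m\le\lambda^{-1}|f|_m$ and $L_VU=-\int_0^\infty Y_t\,dt=f$. ∎

## 5. The nonlinear terms

Substitute $\rho=\bar\rho e^r$, $u=\bar u+w$ and $\phi=\bar\phi+\sigma$ into (1), and use the equations of the planar profile. The result is

$$
U_t+(\bar u+w)\cdot\nabla U+(\operatorname{div}w,\ K\nabla r-\nabla\sigma)=h-w\cdot\nabla(\log\bar\rho,\bar u),\tag{15}
$$

$$
(\Delta-1)\sigma=r+P(r,\sigma),\qquad\sigma|_{\partial\Omega}=0,\tag{16}
$$

where

$$
\begin{gathered}
P(r,\sigma)=g+(\bar\rho-1)r+(e^{-\bar\phi}-1)\sigma+\bar\rho\,(e^r-1-r)-e^{-\bar\phi}(e^{-\sigma}-1+\sigma),\\
g=\tilde\phi'(z)\Delta M-\tilde\phi''(z)|\nabla M|^2,\qquad h=-(\tilde u\tilde u')(z)\,(0,0,\partial_2M,\partial_3M).
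\end{gathered}
$$

Since $b<\alpha$ and $M\in\bigcap_jH^j$, (6) gives $\|g\|_m+\|h\|_m\le C|\phi_b|$.

**Lemma 3.** *For small $\varepsilon$ and $U\in B$, problem (16) has exactly one solution $\sigma=\sigma(U)$ in $X_2$. For $U,\hat U\in B$,*

$$
\|\sigma(0)\|_{m+2}\le C|\phi_b|,\qquad\|\sigma(U)-\sigma(\hat U)\|_{k+2}\le C\|U-\hat U\|_k.\tag{17}
$$

*With this $\sigma$, equation (15) takes the form*

$$
U_t+L_UU=F(U),\tag{18}
$$

*where $|F(0)|_m\le C|\phi_b|$ and $|F(U)-F(\hat U)|_k\le C\varepsilon|U-\hat U|_k$.*

*Proof.* The linear terms of $P$ have coefficients of size $O(|\phi_b|)$ in $W^{m,\infty}$. Its last two terms are power series in the algebra $X_k$ that start at degree two. So, for arguments of size $O(\varepsilon)$ in $X_m$,

$$
\|P(r,\sigma)-P(\hat r,\hat\sigma)\|_k\le C\varepsilon\big(\|r-\hat r\|_k+\|\sigma-\hat\sigma\|_k\big).\tag{19}
$$

Consider the map $\sigma\mapsto G(r+P(r,\sigma))$ on $X_m$. It sends $0$ to a point of norm at most $C_1\varepsilon$. On the ball of radius $2C_1\varepsilon$ its Lipschitz constant is at most $C\varepsilon\le\frac12$. It therefore has a fixed point $\sigma(U)$ in that ball. Applying (5) and (19) to the fixed point equation, and absorbing the terms in $\sigma$, gives (17).

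If $\sigma,\hat\sigma\in X_2$ both solve (16), the corresponding potentials satisfy

$$
\int_\Omega|\nabla(\phi-\hat\phi)|^2=\int_\Omega(e^{-\phi}-e^{-\hat\phi})(\phi-\hat\phi)\le0,
$$

so they coincide.

Finally, inserting $\sigma=Gr+GP(r,\sigma)$ into (15) gives (18) with

$$
F(U)=h-w\cdot\nabla(\log\bar\rho,\bar u)+\big(0,\nabla GP(r,\sigma(U))\big).
$$

The bounds on $F$ follow from (5), (6), (17) and (19). ∎

## 6. Proof of the Theorem

Suppose that $(\partial_t+L_V)U=F(V)$ and $(\partial_t+L_{\hat V})\hat U=F(\hat V)$, where $V,\hat V,\hat U$ take values in $B$. The functions may be independent of $t$. Subtracting,

$$
(\partial_t+L_V)(U-\hat U)=D:=F(V)-F(\hat V)-(v-\hat v)\cdot\nabla\hat U.\tag{20}
$$

By Lemma 3 and the algebra property of $X_{m-1}$, there is a constant $C_*$ with

$$
|F(V)|_m\le C_*\big(|\phi_b|+\varepsilon|V|_m\big),\qquad|D|_{m-1}\le C_*\varepsilon|V-\hat V|_{m-1}.\tag{21}
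$$

The mutually inverse maps $r\mapsto p=\bar\rho(e^r-1)$ and $p\mapsto r=\log(1+p/\bar\rho)$ are power series in $X_k$. They are smooth and Lipschitz near $0$, uniformly in $\phi_b$. For small $\varepsilon$, bounds and time regularity therefore pass between $U$ and $(\rho-\bar\rho,u-\bar u)$ on a neighbourhood of $B$.

Fix such an $\varepsilon$, small enough for the lemmas and with $C_*\varepsilon\le\min(\lambda/2,\lambda-\gamma)$. Then take $\delta\le\varepsilon$ with $C_*\delta/\lambda\le\varepsilon/8$. The ball $B$ is weakly compact in $X_m$, so it is complete for the metric $|V-\hat V|_{m-1}$.

**Step 1: the stationary solution.** For $V\in B$ let $\mathcal TV=L_V^{-1}F(V)$. By Lemma 2(b) and (21),

$$
|\mathcal TV|_m\le\tfrac12|V|_m+C_*|\phi_b|/\lambda\le\varepsilon .
$$

By (8) with $k=m-1$, (20) and (21),

$$
|\mathcal TV-\mathcal T\hat V|_{m-1}\le\lambda^{-1}|D|_{m-1}\le\tfrac12|V-\hat V|_{m-1}.
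$$

So $\mathcal T$ has a unique fixed point $U^s\in B$, and $|U^s|_m\le2C_*|\phi_b|/\lambda$. The fixed points of $\mathcal T$ are exactly the stationary solutions of (18) in $B$. Put $\phi^s=\bar\phi+\sigma(U^s)$. Together with Lemma 3, this proves (i) with $\varepsilon_0=\varepsilon/C$, after decreasing $\delta$.

**Step 2: global solutions.** The data in (ii) satisfy $|U_0|_m\le C\delta$. Decrease $\delta$ so that $|U_0|_m\le\varepsilon/4$. The set of $V\in\mathcal Y$ with values in $B$ is complete for the metric $\sup_t|V-\hat V|_{m-1}$. Map such a $V$ to the solution $U\in\mathcal C$ of

$$
U_t+L_VU=F(V),\qquad U(0)=U_0 .
$$

Lemma 2(a) applies because $F(V)\in\mathcal Y$ by Lemma 3. By (13), (20) and (21),

$$
\sup_t|U|_m\le\frac\varepsilon4+\frac\varepsilon8+\frac\varepsilon2<\varepsilon,\qquad\sup_t|U-\hat U|_{m-1}\le\frac12\sup_t|V-\hat V|_{m-1}.
$$

The fixed point is a global solution $U\in\mathcal C$ of (18), and it stays in the interior of $B$. By (17), $\sigma(U)\in C([0,\infty);X_{m+2})$.

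**Step 3: decay and uniqueness.** Let $U,\hat U$ be solutions of (18) on a time interval, with the regularity of $\mathcal C$ and with values in $B$. Take $V=U$ and $\hat V=\hat U$ in (20). Then (8) and (21) give

$$
\frac12\frac d{dt}|U-\hat U|_{m-1}^2\le-(\lambda-C_*\varepsilon)|U-\hat U|_{m-1}^2\le-\gamma|U-\hat U|_{m-1}^2.\tag{22}
$$

With $\hat U=U^s$, this and (17) give the decay estimate in (ii).

Now consider any solution in the class of (ii) with the same initial data, not assumed small. Suppose it agrees with ours on $[0,t_*]$, where $t_*\ge0$. Since $|U(t_*)|_m<\varepsilon$, by continuity it remains in $B$ for a short time after $t_*$. There it solves (18) by Lemma 3, so it equals $U$ by (22). The set of such $t_*$ is also closed, so the two solutions agree for all time.

**Step 4: the side conditions.** For $U\in B$ the function $r$ is bounded, so $\inf\rho=\inf\bar\rho e^r>0$. On $\partial\Omega$ we have $u\cdot n\ge c|n_1|-C\varepsilon$, whose infimum exceeds $\sqrt K$ by (2) and the smallness of $\varepsilon$. The limit as $x_1\to\infty$ follows from (6) and the bound $|(U,\sigma)(x)|\le Ce^{-bx_1}\|(U,\sigma)\|_2$. This completes the proof. ∎
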